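\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,esint}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bmu}{\boldsymbol\mu}
\newcommand{\Ob}{\overline\Omega}
\newcommand{\de}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\SFE}{SFE}
\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\mis}{mis}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
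\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Large deviations for solid-on-solid surfaces]{Large deviations for solid-on-solid surfaces and other gradient fields of linear growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A large deviation principle is proved for the macroscopic profile of lattice gradient fields whose interaction grows linearly, among them the solid-on-solid model, in every dimension and at every temperature. The interaction need not be convex, the field may be vector valued, and the rate function is an integral functional on $BV$. For scalar fields, the joint principle for the profile and the local statistics is also obtained. As applications, the Wulff construction is justified, and a solid-on-solid surface that encloses a large volume is shown to form macroscopic vertical cliffs.
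\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A basic aim of the statistical mechanics of interfaces is to explain why a surface made of many interacting units takes, on large scales, a shape that minimizes a free energy. In an effective interface model, the surface is the graph of a function $\phi$ on a portion of $\Z^d$ of diameter of order $n$. It is weighted by $e^{-H(\phi)}$, where typically
\[
H(\phi)=\sum_{y\sim y'}V\big(\phi(y)-\phi(y')\big).
\]
The explanation then takes the form of a large deviation principle (LDP) at speed $n^d$ for the profile $h_n(x)=\phi(\lfloor nx\rfloor)/n$. The choice $V(s)=\beta|s|$ gives the \emph{solid-on-solid} (SOS) model, which describes an Ising interface in the limit of infinite vertical coupling.

For uniformly convex $V$, the LDP is due to Deuschel, Giacomin, and Ioffe \cite{DGI}; see \cite{FS} for general boundary data. Surfaces subject to a Lipschitz constraint are treated in \cite{CKP,Sh,LT}. Koteck\'y and Luckhaus \cite{KL} and Cicalese, Gloria, and Ruf \cite{CGR} cover non-convex, vector-valued models of growth $p>1$. In these works the rate function is the integral of a surface tension $\sigma(\nabla u)$ over a Sobolev class. Runa \cite{Ru} obtained, along subsequences and with superlinear bulk energy, rate functions on $SBV$. Sheffield \cite{Sh} also follows the \emph{local statistics}, a family $(\mu_x)_x$ of shift-invariant laws describing the field near each macroscopic point. His joint rate function \cite[Section~1.2.3]{Sh} is, up to a constant, the specific free energy if $\nabla u(x)$ equals the slope of $\mu_x$, and $+\infty$ otherwise.

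Although the SOS potential belongs to the classes introduced in \cite{Sh}, a rate function of this form cannot be valid for it. Raising the surface by $n$ over a macroscopic region changes the energy only by $O(n^d)$, so that discontinuous profiles have finite rate. Moreover, sparse and tall steps change the macroscopic slope without being seen by the local statistics. For $d=1$, the first effect is well understood from the theory of random walks with only some exponential moments \cite{LS,Vy}, and the Wulff construction for the SOS model goes back to \cite{DDR}. For $d=2$, precise results are available at low temperature for nearly flat surfaces, see for instance \cite{BSS,CLMST}. To our knowledge, however, the rate function for the macroscopic profile of the SOS model has not been identified in any dimension $d\ge2$.

In this paper, we solve this problem for all finite-range interactions that are Lipschitz and coercive. Theorem~\ref{thm:main} states that, on a domain $\Omega$ with boundary datum $u_0$, the rate function is, up to a constant,
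\[
J(u)=\int_\Omega\sigma(\nabla u)\,\de x+\int_\Omega\sigma^\infty\Big(\frac{\de D^su}{\de|D^su|}\Big)\,\de|D^su|+\int_{\partial\Omega}\sigma^\infty\big((u_0-u)\otimes\nu_\Omega\big)\,\de\cH^{d-1},
\]
where $\sigma^\infty$ is the recession function of $\sigma$. In Theorem~\ref{thm:joint} we obtain the joint principle for scalar fields. The slope $G(x)$ of $\mu_x$ is no longer tied to $\nabla u(x)$, and the discrepancy costs exactly $\sigma^\infty(Du-G\cL^d)$. Thus the natural macroscopic variable is the pair $(u,G)$, a structured deformation in the sense of \cite{DO,CF}. In Section~\ref{sec:further} we justify the Wulff construction (Theorem~\ref{thm:wulff}). We also show that the singular terms govern typical configurations: for $d\ge2$, an SOS surface in a box, conditioned to enclose a large volume, detaches from its boundary values (Theorem~\ref{thm:cliff}).

We deduce the LDP from the $\Gamma$-convergence of free energies, in the spirit of \cite{Ma}. The block entropy estimates are of the kind used in \cite{Sh}. The reduction of the upper bound to regular profiles by area-strict approximation is a technique of \cite{KR}, applied to structured deformations in \cite{KKMZ}. The main step in the lower bound is Proposition~\ref{prop:defect}, where the energy of concentrations is estimated by adding many independent, randomly translated copies of the field. This treats jumps, Cantor parts, and microscopic steps at once. The classical relaxation theorems \cite{AD,FM} rest on Alberti's rank-one theorem, which is not needed here; a different way of avoiding it is given in \cite{Ri}.

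\section{Setting and the large deviation principle}\label{sec:setting}

We refer to \cite{AFP} for functions of bounded variation and to \cite{DZ} for large deviations. We write $\pi(g)$ for the integral of a function $g$ against a measure $\pi$.

Let $d,m\ge1$, and let $E$ be $\Z^m$ or $\R^m$, with counting or Lebesgue measure $\lambda$. For every $b\in\R^m$, the set $E_b\coloneqq E\cap(b+[0,1)^m)$ has measure one. For $\Lambda\subset\Z^d$, let $|\nabla\phi|(\Lambda)$ be the sum of $|\phi(y)-\phi(y')|$ over the nearest-neighbor edges in $\Lambda$. Fix an integer $R\ge1$ and set $W\coloneqq\{0,\dots,R\}^d$. The translates of $W$ are called \emph{windows}. Let $X$ be the space of maps $W\to\R^m$ modulo constants, with norm $\|\eta\|\coloneqq|\nabla\eta|(W)$. We denote by $\eta_y(\phi)\in X$ the class of $\phi(y+\cdot)$, and by $\widehat A\in X$ the class of $y\mapsto Ay$, for $A\in\R^{m\times d}$.

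The interaction is a function $U\colon X\to[0,+\infty)$ such that, for some $c_U,L>0$ and all $\eta,\eta'\in X$,
\begin{align*}
&U(\eta)\ge c_U\|\eta\|;\label{U1}\tag{$U$:1}\\
&|U(\eta)-U(\eta')|\le L\|\eta-\eta'\|.\label{U2}\tag{$U$:2}
\end{align*}
These assumptions are in force throughout. The letters $c,C$ denote positive constants depending only on $d$, $E$, $R$, and $U$.

Let $\Omega\subset\R^d$ be a bounded Lipschitz domain, let $u_0\colon\R^d\to\R^m$ be Lipschitz, and set $\Omega_n\coloneqq n\Omega\cap\Z^d$. A configuration $\phi\in E^{\Omega_n}$ is extended to $\Z^d$ by $\phi(y)\coloneqq\lceil nu_0(y/n)\rceil$, rounding componentwise. We define
\[
H_n(\phi)\coloneqq\sum_{y:\,(y+W)\cap\Omega_n\ne\emptyset}U(\eta_y(\phi)),\qquad
\PP_n\coloneqq\frac{e^{-H_n}}{Z_n}\lambda^{\Omega_n},\qquad
h_n(x)\coloneqq\frac{\phi(\lfloor nx\rfloor)}n,
\]
where $Z_n$ is the normalizing constant.

The space $\cX\coloneqq E^{\Z^d}/E$ of gradient configurations carries the product topology and the shifts $\theta_y\phi\coloneqq\phi(y+\cdot)$. Let $\cP$ be the set of shift-invariant probability measures $\mu$ on $\cX$ with $\mu(U)\coloneqq\mu(U\circ\eta_0)<\infty$. The \emph{slope} $S(\mu)\in\R^{m\times d}$ of $\mu\in\cP$ is given by $S(\mu)y=\mu(\phi(y)-\phi(0))$.

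For a Lipschitz function $g\colon\R^{m\times d}\to\R$ and a matrix-valued measure with Lebesgue decomposition $\tau=\tau^a\cL^d+\tau^s$, we set
\[
g^\infty(A)\coloneqq\limsup_{t\to+\infty}\frac{g(tA)}t,\qquad
g(\tau)\coloneqq g(\tau^a)\cL^d+g^\infty\Big(\frac{\de\tau^s}{\de|\tau^s|}\Big)|\tau^s|.
\]
The extension of $u\colon\Omega\to\R^m$ by $u_0$ is denoted by $\bar u$. We shall use the following known results.

\begin{theorem}[area-strict approximation and continuity]\label{thm:area}
Let $u\in BV(\Omega;\R^m)$.
\begin{enumerate}
\item[(i)] \cite[Lemma~B.2]{Bi} There are $u_k\in u_0+C_c^\infty(\Omega;\R^m)$ with $u_k\to u$ in $L^1(\Omega;\R^m)$ and
\[
\int_\Omega\sqrt{1+|\nabla u_k|^2}\,\de x\to\int_\Omega\sqrt{1+|\nabla u|^2}\,\de x+|D^s\bar u|(\Ob).
\]
\item[(ii)] {\rm(Reshetnyak; see \cite{KR} and \cite[Theorem~2.39]{AFP})} Let $g\in C(\R^d\times\R^{m\times d})$, and suppose that $g(x,tA)/t\to g^\infty(x,A)$ locally uniformly as $t\to+\infty$. Along any sequence as in {\rm(i)},
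\[
\int_\Omega g(x,\nabla u_k)\,\de x\to\int_\Omega g(x,\nabla u)\,\de x+\int_{\Ob}g^\infty\Big(x,\frac{\de D^s\bar u}{\de|D^s\bar u|}\Big)\,\de|D^s\bar u|.
\]
\end{enumerate}
\end{theorem}

Our main result is the following.

\begin{theorem}[large deviation principle]\label{thm:main}
Assume \eqref{U1} and \eqref{U2}.
\begin{enumerate}
\item[(i)] For $\Omega=(0,1)^d$ and $u_0(x)=Ax$, the limit $\sigma(A)=-\lim_nn^{-d}\log Z_n$ exists. The function $\sigma$ is Lipschitz and quasiconvex, and $c|A|-C\le\sigma(A)\le C(1+|A|)$.
\item[(ii)] For general $\Omega$ and $u_0$, let
\[
J(u)\coloneqq\sigma(D\bar u)(\Ob)\quad\text{if }u\in BV(\Omega;\R^m),\qquad J(u)\coloneqq+\infty\quad\text{otherwise}.
\]
Then $-n^{-d}\log Z_n\to\min J$, and the laws of $h_n$ under $\PP_n$ satisfy the LDP in $L^1(\Omega;\R^m)$ with speed $n^d$ and good rate function $J-\min J$.
\end{enumerate}
\end{theorem}

The proof occupies Sections~\ref{sec:upper} and~\ref{sec:lower}. There, ``upper bound'' and ``lower bound'' refer to free energies rather than to probabilities.

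\begin{remark}\label{rem:examples}
The SOS model corresponds to $m=R=1$ and $U(\eta)=2^{1-d}\beta\|\eta\|$, since each edge lies in $2^{d-1}$ windows. More generally, consider $\sum_y\sum_zV_z(\phi(y+z)-\phi(y))$ with finitely many Lipschitz potentials $V_z$ that are bounded below, and suppose that $V_{e_1},\dots,V_{e_d}$ grow at least linearly. This fits our setting after adding a constant and sharing each nearest-neighbor term equally among the windows containing its edge.
\end{remark}

\begin{remark}
The proof gives exponential tightness on bounded subsets of $BV$. Hence the LDP also holds in $L^q(\Omega;\R^m)$ for $1\le q<d/(d-1)$, by the inverse contraction principle \cite[Corollary~4.2.6]{DZ}.
\end{remark}

\section{Auxiliary results}

We first reduce the LDP to two inequalities for free energies (Lemma~\ref{lem:gamma}). We then introduce the surface tension through sequences of blocks and show how blocks can be glued (Lemma~\ref{lem:glue}). Section~\ref{sec:two} contains two convergence lemmas.

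\subsection{Entropy and free energy}

A \emph{lattice cube} is a translate of $\Lambda_\ell\coloneqq\{0,\dots,\ell-1\}^d$. For a lattice cube $\Lambda$, the reference measure on $E^\Lambda/E$ is the product measure in the coordinates $(\phi(y)-\phi(y_0))_{y\ne y_0}$; it does not depend on $y_0\in\Lambda$. The marginal of a law $\pi$ on $E^\Lambda/E$ is denoted by $\pi_\Lambda$. The reference measure on $E^{\Omega_n}$ is $\lambda^{\Omega_n}$.

All laws below give finite mean to every $|\phi(y)-\phi(y')|$. We set $\Ent(\pi)\coloneqq\pi(\log\varrho)$ if $\pi$ has density $\varrho$ with respect to the reference measure, and $\Ent(\pi)\coloneqq+\infty$ otherwise. For convex combinations of $k$ laws,
\begin{equation}\label{eq:affine}
\sum_jp_j\Ent(\pi_j)-\log k\le\Ent\Big(\sum_jp_j\pi_j\Big)\le\sum_jp_j\Ent(\pi_j).
\end{equation}
On a fixed cube $\Lambda$, the functional $\Ent$ is lower semicontinuous along weakly convergent sequences with bounded first moments. Indeed, for every $a>0$, $\Ent(\pi)+a\pi(|\nabla\phi|(\Lambda))$ is a relative entropy with respect to a finite measure. We put
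\[
\kappa(a)\coloneqq\max\Big\{0,\log\int_Ee^{-a|s|}\,\de\lambda(s)\Big\},\qquad a>0.
\]

\begin{lemma}\label{lem:entropy}
Let either $D$ be a lattice cube, $\pi$ a law on $E^D/E$, and $V\coloneqq|\nabla\phi|(D)$; or $D=\Omega_n$, $\pi$ a law on $E^{\Omega_n}$, and $V$ the sum of $|\phi(y)-\phi(y')|$ over the edges meeting $\Omega_n$. Let $\Lambda^1,\dots,\Lambda^k\subset D$, $k\ge0$, be disjoint lattice cubes. Then, for every $a>0$,
\[
\Ent(\pi)\ge\sum_{j=1}^k\Ent(\pi_{\Lambda^j})-a\pi(V)-\Big(k+\#\Big(D\setminus\bigcup_j\Lambda^j\Big)\Big)\kappa(a).
\]
\end{lemma}

\begin{proof}
Choose a spanning tree in each $\Lambda^j$, and complete their union to a spanning tree of $D$. In the second case, all sites outside $\Omega_n$ are regarded as one additional vertex. At most $k+\#(D\setminus\bigcup_j\Lambda^j)$ edges are added. The increments along the tree are coordinates in which the reference measure is a product. Hence $\Ent(\pi)$ is at least the sum of the entropies of its marginals on the cubes and on the added edges. By Jensen's inequality, an added edge with increment $s$ contributes at least $-a\pi(|s|)-\kappa(a)$.
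\end{proof}

For a lattice cube $\Lambda$, let $H_\Lambda\coloneqq\sum_{y+W\subset\Lambda}U\circ\eta_y$. A \emph{block of size} $\ell>R$ is a law $\rho$ on $E^{\Lambda_\ell}/E$; we identify it with its translates. The free energies of a law $\pi$ on $E^{\Omega_n}$ and of a block $\rho$ are
\[
F_n(\pi)\coloneqq n^{-d}\big(\pi(H_n)+\Ent(\pi)\big),\qquad f(\rho)\coloneqq\ell^{-d}\big(\rho(H_{\Lambda_\ell})+\Ent(\rho)\big).
\]
By \eqref{U1}, $c_UV\le H_n$ and $c_UV\le H_{\Lambda_\ell}$, respectively. Lemma~\ref{lem:entropy} with $k=0$ and $a=c_U/2$ therefore gives
\begin{equation}\label{eq:coercive}
F_n(\pi)\ge\tfrac12n^{-d}\pi(H_n)-Cn^{-d}\#\Omega_n,\qquad f(\rho)\ge\tfrac12\ell^{-d}\rho(H_{\Lambda_\ell})-C.
\end{equation}
Integration in the coordinates of a spanning tree also gives
\begin{equation}\label{eq:expmoment}
\int e^{-H_n/2}\,\de\lambda^{\Omega_n}\le e^{C\#\Omega_n}.
\end{equation}

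\begin{lemma}\label{lem:gamma}
Let $\cZ$ be a Polish space and $\zeta_n\colon E^{\Omega_n}\to\cZ$ Borel maps such that $\bigcup_n\zeta_n(\{H_n\le Mn^d\})$ is relatively compact for every $M$. Define the lower semicontinuous function
\[
F^+(z)\coloneqq\sup_{O\ni z\text{ open}}\ \inf\Big\{\limsup_{n\to\infty}F_n(\pi_n):\pi_n(\zeta_n\in O)\to1\Big\}.
\]
Suppose that $K\colon\cZ\to(-\infty,+\infty]$ satisfies:
\begin{enumerate}
\item[(a)] $F^+\le K$;
\item[(b)] $\liminf_kF_{n_k}(\pi_{n_k})\ge K(z)$ whenever $n_k\uparrow\infty$ and $\pi_{n_k}$ is concentrated on $\{\dist(\zeta_{n_k},z)<1/k\}$.
\end{enumerate}
Then $-n^{-d}\log Z_n\to\min K$, and the laws of $\zeta_n$ under $\PP_n$ satisfy the LDP with speed $n^d$ and good rate function $K-\min K$.
\end{lemma}

\begin{proof}
Restricting to $\phi(y)\in E_{nu_0(y/n)}$ shows that $\log Z_n\ge-O(n^d)$. By \eqref{eq:expmoment}, it follows that $|\log Z_n|=O(n^d)$ and that the laws of $\zeta_n$ are exponentially tight.

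Set $Z_n(O)\coloneqq Z_n\PP_n(\zeta_n\in O)$. The relative entropy of $\pi$ with respect to $\PP_n$ is $n^dF_n(\pi)+\log Z_n$. The entropy inequality thus reads
\[
-\pi(\zeta_n\in O)\log\PP_n(\zeta_n\in O)\le n^dF_n(\pi)+\log Z_n+\log2.
\]
With (a), this yields $\limsup_n-n^{-d}\log Z_n(O)\le K(z)$ for every open $O\ni z$. On the other hand, if $Z_n(O)>0$, the measure $\PP_n(\,\cdot\mid\zeta_n\in O)$ has free energy $-n^{-d}\log Z_n(O)$. Hence (b) yields $\sup_{O\ni z}\liminf_n-n^{-d}\log Z_n(O)\ge K(z)$.

Along any subsequence on which $-n^{-d}\log Z_n$ has a limit $\alpha$, the LDP with good rate function $K-\alpha$ now follows from \cite[Theorem~4.1.11 and Lemma~1.2.18]{DZ}. This forces $\alpha=\min K$, so the whole sequence converges.
\end{proof}

\subsection{Blocks and the surface tension}

For $\phi\colon\Lambda_\ell\to\R^m$, let $\phi^A$ be the function $y\mapsto\phi(y)-Ay$ minus its mean over $\Lambda_\ell$. Let $\partial\Lambda_\ell$ be the set of sites of $\Lambda_\ell$ within sup-distance $R$ of the complement. The \emph{deviation} and the \emph{boundary mismatch} of a block $\rho$ from the slope $A$ are
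\[
\dev(\rho,A)\coloneqq\ell^{-d-1}\sum_{y\in\Lambda_\ell}\rho\big(|\phi^A(y)|\big),\qquad
\mis(\rho,A)\coloneqq\ell^{-d}\sum_{y\in\partial\Lambda_\ell}\rho\big(|\phi^A(y)|\big).
\]
Until the end of Section~\ref{sec:proof}, we \emph{define}
\begin{equation}\label{eq:sigma}
\sigma(A)\coloneqq\inf\Big\{\liminf_{k\to\infty}f(\rho_k):\rho_k\text{ has size }\ell_k\to\infty,\ \dev(\rho_k,A)\to0\Big\}.
\end{equation}

We shall use the following slicing argument. Let $\rho$ have size $\ell>2R$, and let $0<\eps<1/4$. Consider the concentric cubes $\Lambda^j=\{j,\dots,\ell-1-j\}^d$ with $0\le j\le\eps\ell$. Each site lies in at most $R$ of the sets $\partial\Lambda^j$, and the mean of $\phi^A$ over $\Lambda^j$ has modulus at most $2^d\ell^{-d}\sum_{\Lambda_\ell}|\phi^A|$. Averaging over $j$, we find a marginal $\rho'=\rho_{\Lambda^j}$, of size $\ell'\ge(1-2\eps)\ell$, with
\begin{equation}\label{eq:slice}
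\mis(\rho',A)\le\frac C\eps\dev(\rho,A).
\end{equation}

\begin{lemma}\label{lem:sigma}
The function $\sigma$ is finite, bounded below, and Lipschitz. For every $A$ there are blocks $\rho_k$ of size $\ell_k\to\infty$ with $\limsup_kf(\rho_k)\le\sigma(A)$ and $\mis(\rho_k,A)\to0$.
\end{lemma}

\begin{proof}
By \eqref{eq:coercive}, $\sigma\ge-C$. Taking $\phi(0)=0$ and the other values independent and uniform in $E_0$ gives $\sigma(0)\le C$.

Given $A$ and $A'$, let $w_t(y)\coloneqq\lfloor(A'-A)y+(t,\dots,t)\rfloor$. Since $\int_0^1|\lfloor a+t\rfloor-\lfloor b+t\rfloor|\,\de t=|a-b|$ for real $a,b$, for each $\ell$ there is $t$ with $|\nabla w_t|(\Lambda_\ell)\le C|A'-A|\ell^d$. The image $\tilde\rho$ of a block $\rho$ under $\phi\mapsto\phi+w_t$ has the same entropy as $\rho$. Hence $f(\tilde\rho)\le f(\rho)+C|A'-A|$ by \eqref{U2}, while $\dev(\tilde\rho,A')\le\dev(\rho,A)+C/\ell$. This proves that $\sigma$ is finite and Lipschitz.

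By a diagonal argument, there is a sequence as in \eqref{eq:sigma} with $f(\rho_k)\to\sigma(A)$. Let $\rho_k'$ be as in \eqref{eq:slice}, so that $\mis(\rho_k',A)\to0$. By Lemma~\ref{lem:entropy} and $U\ge0$,
\[
(\ell_k'/\ell_k)^df(\rho_k')\le f(\rho_k)+a\ell_k^{-d}\rho_k(V)+(\ell_k^{-d}+2d\eps)\kappa(a),
\]
and $\ell_k^{-d}\rho_k(V)$ is bounded by \eqref{eq:coercive}. We let $k\to\infty$, $\eps\to0$, and $a\to0$, in this order, and diagonalize.
\end{proof}

In the next lemma, the slopes of the blocks need not agree with the gradient of the target profile. The difference is absorbed by small jumps between the blocks, at a linear price. This is a lattice counterpart of Alberti's theorem \cite{Al} and of the penalization in \cite[Section~6]{KKMZ}.

\begin{lemma}[gluing]\label{lem:glue}
Let $u\colon\R^d\to\R^m$ be Lipschitz, with $u=u_0$ outside $\Omega$. Let $D_1,\dots,D_k\subset\Omega$ be disjoint open sets covering $\Omega$ up to a null set, let $\rho_j$ be blocks of size $\ell_j$, and let $A_j\in\R^{m\times d}$. Then there are laws $\pi_n$ on $E^{\Omega_n}$ with $\sup_{n,y}\pi_n(|\phi(y)-nu(y/n)|)<\infty$ and
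\[
\limsup_{n\to\infty}F_n(\pi_n)\le\sum_j\int_{D_j}\Big(f(\rho_j)+C\Big(\mis(\rho_j,A_j)+\frac{1+\Lip(u)}{\ell_j}+|\nabla u-A_j|\Big)\Big)\,\de x.
\]
In particular, $\pi_n(\|h_n-u\|_{L^1(\Omega)})\to0$.
\end{lemma}

\begin{proof}
The \emph{tiles} of $D_j$ are the cubes $z+\Lambda_{\ell_j}$, $z\in\ell_j\Z^d$, such that the solid cube $z+[0,\ell_j)^d$ lies in $nD_j$. There are $(|D_j|+o(1))n^d\ell_j^{-d}$ of them, and only $o(n^d)$ sites of $\Omega_n$ lie in no tile. Write $w\coloneqq\phi-nu(\cdot/n)$.

On each tile of $D_j$, sample $\phi$ modulo constants from $\rho_j$. Then choose the constant uniformly among those for which the mean of $w$ over the tile lies in $[0,1)^m$. At each remaining site of $\Omega_n$, choose $\phi(y)$ uniformly in $E_{nu(y/n)}$. Do this independently for different tiles and sites, and let $\pi_n$ be the resulting law. The uniform choices are made in sets of measure one, so $\Ent(\pi_n)$ is the sum of the entropies of the blocks. Consequently, the entropy and the windows contained in tiles contribute $\sum_j|D_j|f(\rho_j)$ to $F_n(\pi_n)$ in the limit.

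Any other window $y+W$ meets a tile $\Lambda$ only in $\partial\Lambda$, and by \eqref{U2} its energy is at most $C(1+\Lip(u)+\sum_{y+W}|w|)$. Outside the tiles, $|w|\le\sqrt m$. On a tile $\Lambda$ of $D_j$,
\[
|w|\le|\phi^{A_j}|+\sqrt m+o_\Lambda,
\]
where $o_\Lambda$ is the oscillation of $y\mapsto nu(y/n)-A_jy$ on $\Lambda$. The numbers $o_\Lambda$ are bounded uniformly in $n$, which proves the bound on $\pi_n(|w(y)|)$. If $u$ is differentiable at $x\in D_j$, the tile whose solid cube contains $nx$ satisfies $o_\Lambda\le\sqrt d\,\ell_j|\nabla u(x)-A_j|+o(1)$. We sum over the tiles, use $\#\partial\Lambda\le C\ell_j^{d-1}$, and conclude by the theorems of Rademacher and Fatou.
\end{proof}

\begin{lemma}\label{lem:cell}
For all $\ell>2R$, $\Phi\colon\Lambda_\ell\to\R^m$, $A\in\R^{m\times d}$, and $0<\eps<1/4$,
\[
(1-2\eps)^d\sigma(A)\le\ell^{-d}H_{\Lambda_\ell}(\Phi)+C\Big(1+\frac{|A|}\ell+\frac1{\eps\ell^{d+1}}\sum_{y\in\Lambda_\ell}\big(1+|\Phi^A(y)|\big)\Big).
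\]
\end{lemma}

\begin{proof}
We first show that every block $\rho'$ of size $\ell'$ satisfies
\begin{equation}\label{eq:cell}
\sigma(A)\le f(\rho')+C\big(\mis(\rho',A)+(1+|A|)/\ell'\big).
\end{equation}
Apply Lemma~\ref{lem:glue} with $\Omega=D_1=(0,1)^d$ and $u(x)=u_0(x)=Ax$. Then $\Omega_n$ is a lattice cube, and the blocks $(\pi_n)_{\Omega_n}$ are admissible in \eqref{eq:sigma}. Since $\pi_n(V)=O(n^d)$, Lemma~\ref{lem:entropy} with $k=1$ and $a\to0$ gives $\limsup_nf((\pi_n)_{\Omega_n})\le\limsup_nF_n(\pi_n)$. This proves \eqref{eq:cell}.

Now let $\rho$ be the law, modulo constants, of independent variables $\phi(y)$ that are uniform in $E_{\Phi(y)}$. Let $\rho'$ be its marginal from \eqref{eq:slice}. The density of $\rho'$ is an average of indicator functions, so $\Ent(\rho')\le0$. As $|\phi-\Phi|\le\sqrt m$, we have
\[
f(\rho')\le(\ell')^{-d}H_{\Lambda_\ell}(\Phi)+C,\qquad\dev(\rho,A)\le C\ell^{-d-1}\sum_{y\in\Lambda_\ell}\big(1+|\Phi^A(y)|\big).
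\]
The claim follows from \eqref{eq:slice} and \eqref{eq:cell}.
\end{proof}

\subsection{Two convergence lemmas}\label{sec:two}

\begin{lemma}\label{lem:area}
Let $u$ and $u_k$ be as in Theorem~\ref{thm:area}, and let $G\in L^1(\Omega;\R^{m\times d})$. Then
\[
\limsup_{k\to\infty}\int_\Omega\sigma(\nabla u_k)\,\de x\le\sigma(D\bar u)(\Ob),\qquad
\int_\Omega\sigma^\infty(\nabla u_k-G)\,\de x\to\sigma^\infty(D\bar u-G\cL^d)(\Ob).
\]
\end{lemma}

\begin{proof}
Since $\sigma$ is Lipschitz and the unit sphere is compact, for each $j\ge1$ we have $\sigma\le\sigma^\infty+|\cdot|/(2j)$ outside a ball. Hence $\sigma_j\coloneqq\max\{\sigma,\sigma^\infty+|\cdot|/j-j\}$ equals its second entry outside a ball, and Theorem~\ref{thm:area}(ii) applies to it. The first claim follows because $\sigma_j\downarrow\sigma$ and $\sigma_j^\infty\downarrow\sigma^\infty$. If $G\in C_c(\Omega)$, the second claim is Theorem~\ref{thm:area}(ii) for $g(x,A)=\sigma^\infty(A-G(x))$. It extends to $G\in L^1$ since $\sigma^\infty$ is Lipschitz.
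\end{proof}

The next lemma, a relative of the Brezis--Lieb lemma \cite{BL}, says that independent concentrations do not interact.

\begin{lemma}\label{lem:BL}
Let $\nu_n\to\nu$ weakly as probability measures on $X$, and suppose that $\nu_n(U)\to\nu(U)+\delta<\infty$. Then, for every integer $T\ge1$ and every $\bar\eta\in X$,
\[
\int U\Big(\sum_{i=1}^T\eta^i-\bar\eta\Big)\,\de\nu_n^{\otimes T}\to\int U\Big(\sum_{i=1}^T\eta^i-\bar\eta\Big)\,\de\nu^{\otimes T}+T\delta.
\]
\end{lemma}

\begin{proof}
By \eqref{U1}, the first moments of $\nu_n$ are bounded for large $n$. By Skorokhod's theorem, there are random variables $\eta_n^i\to\eta^i$ a.s., with laws $\nu_n$ and $\nu$, independent for different $i$. We replace $\eta_n^i$ by $\eta^i$ one index at a time. At the $i$-th step, let $Y_n$ be the sum of all other terms, including $-\bar\eta$. It is independent of $(\eta_n^i,\eta^i)$ and bounded in $L^1$. By \eqref{U2},
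\[
\big|U(\eta_n^i+Y_n)-U(\eta^i+Y_n)-U(\eta_n^i)+U(\eta^i)\big|\le2L\min\{\|\eta_n^i-\eta^i\|,\|Y_n\|\}.
\]
The right-hand side has mean at most $2L\,\EE[\|\eta_n^i-\eta^i\|^{1/2}]\,\EE[\|Y_n\|^{1/2}]$. This tends to zero, because $\|\eta_n^i-\eta^i\|^{1/2}$ is bounded in $L^2$ and tends to zero a.s. Each step therefore lowers the expectation by $\delta+o(1)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We apply Lemma~\ref{lem:gamma} with $\cZ=L^1(\Omega;\R^m)$, $\zeta_n=h_n$, and $K=J$. By \eqref{U1} and the boundary condition, for every ball $\Omega'\supset\Ob$,
\begin{equation}\label{eq:BV}
\|h_n\|_{BV(\Omega')}\le C'(1+n^{-d}H_n),
\end{equation}
with $C'$ independent of $n$ and $\phi$. This gives the compactness assumption of the lemma.

\subsection{Upper bound}\label{sec:upper}

We show that $F^+\le J$. First let $u\in u_0+C_c^\infty(\Omega;\R^m)$. Let $D_j$ be the nonempty intersections of $\Omega$ with the open cubes of a grid, and let $A_j$ be the mean of $\nabla u$ over $D_j$. Lemmas~\ref{lem:sigma} and~\ref{lem:glue} give
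\[
F^+(u)\le\sum_j\int_{D_j}\big(\sigma(A_j)+C|\nabla u-A_j|\big)\,\de x.
\]
Refining the grid, we obtain $F^+(u)\le\int_\Omega\sigma(\nabla u)\,\de x$. For general $u\in BV(\Omega;\R^m)$, the inequality follows from Lemma~\ref{lem:area} and the lower semicontinuity of $F^+$.

\subsection{Lower bound}\label{sec:lower}

Let $u\in L^1(\Omega;\R^m)$, and let $\pi_n$ be as in Lemma~\ref{lem:gamma}(b); we omit the index $k$ and do not relabel subsequences. We may assume that $F_n(\pi_n)$ has a finite limit. Then $\pi_n(H_n)\le Mn^d$ for some $M$ by \eqref{eq:coercive}, and $u\in BV(\Omega;\R^m)$ by \eqref{eq:BV}. Moreover,
\begin{equation}\label{eq:L1}
\pi_n\big(\|h_n-\bar u\|_{L^1(\Omega')}\big)\to0\qquad\text{for every ball }\Omega'\supset\Ob.
\end{equation}
Indeed, outside $\Omega$ we have $h_n=u_0+O(1/n)$, except in a layer of vanishing measure. That layer is negligible by \eqref{eq:BV} and the embedding of $BV$ in $L^{d/(d-1)}$.

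For $x\in\R^d$, let $\mu_{n,x}$ be the law of $\theta_{\lfloor nx\rfloor}\phi$ on $\cX$ under $\pi_n$. The measures $\gamma_n\coloneqq\mu_{n,x}(U)\,\de x$ are locally bounded. By \eqref{U1}, the measures $\de x\otimes\mu_{n,x}$ are then tight over bounded sets of $x$. Passing to a subsequence, we may assume that $\gamma_n\to\gamma$ vaguely and that, for some probability measures $\mu_x$,
\[
\int\varphi(x)\mu_{n,x}(g)\,\de x\to\int\varphi(x)\mu_x(g)\,\de x\qquad\text{for all }\varphi\in C_c(\R^d),\ g\in C_b(\cX).
\]
Since $\mu_{n,x}(g\circ\theta_y)=\mu_{n,x+y/n}(g)$, almost every $\mu_x$ is shift invariant. Truncating $U$, we see that the \emph{defect measure}
\[
\omega\coloneqq\gamma-\mu_x(U)\,\de x
\]
is nonnegative. In particular, $\mu_x\in\cP$ a.e., and $G(x)\coloneqq S(\mu_x)$ is locally integrable. Finally, the windows that do not meet $\Omega_n$ have uniformly bounded energy, so that
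\begin{equation}\label{eq:energy}
n^{-d}\pi_n(H_n)\to\gamma(\Ob).
\end{equation}

\begin{proposition}\label{prop:defect}
We have $\sigma^\infty(D\bar u-G\cL^d)\le\omega$ as measures on $\R^d$.
\end{proposition}

\begin{proof}
Fix $\chi\in C_c^\infty(\R^d)$ with $\chi\ge0$ and $\int\chi\,\de x=1$, and consider the smooth functions
\begin{gather*}
v(t)\coloneqq\int\chi(x-t)\bar u(x)\,\de x,\qquad B(t)\coloneqq\int\chi(x-t)G(x)\,\de x,\\
\delta(t)\coloneqq\int\chi(x-t)\,\de\omega(x).
\end{gather*}
Set $A\coloneqq\nabla v(0)=\int\chi\,\de D\bar u$ and $B_0\coloneqq B(0)$. We claim that
\begin{equation}\label{eq:claim}
\sigma^\infty(A-B_0)\le\delta(0).
\end{equation}
Let $0<r<1$, $Q_r\coloneqq(0,r)^d$, and $\ell\coloneqq\lfloor rn\rfloor$. Take $T$ independent pairs $(\xi_i,\phi_i)$ with law $\chi\,\de x\otimes\pi_n$, and put
\[
\psi_i(y)\coloneqq\phi_i(\lfloor n\xi_i\rfloor+y),\qquad\Phi(y)\coloneqq\sum_{i=1}^T\psi_i(y)-TB_0y,\qquad y\in\Lambda_\ell.
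\]
We shall apply Lemma~\ref{lem:cell} to $\Phi$ and the slope $T(A-B_0)$.

\textbf{Step 1: The energy of $\Phi$.}
Let $t\in Q_r$ and $y=\lfloor nt\rfloor$. The law of $\eta_y(\psi_i)$ is
\[
\nu_{n,t}=\int\chi(x-y/n)\,(\eta_0)_\#\mu_{n,x}\,\de x.
\]
It converges weakly to $\nu_t\coloneqq\int\chi(x-t)(\eta_0)_\#\mu_x\,\de x$, whose barycenter is $\widehat{B(t)}$. Moreover, $\nu_{n,t}(U)\to\nu_t(U)+\delta(t)$, and $\nu_{n,t}(U)$ is bounded uniformly in $n$ and $t$. By Lemma~\ref{lem:BL} and dominated convergence,
\[
\lim_{n\to\infty}\ell^{-d}\,\EE H_{\Lambda_\ell}(\Phi)=\fint_{Q_r}\bigg(\int U\Big(\sum_{i=1}^T\eta^i-T\widehat{B_0}\Big)\,\de\nu_t^{\otimes T}+T\delta(t)\bigg)\,\de t.
\]
Since $U\le U(0)+L\|\cdot\|$, the law of large numbers in $L^1$ gives
\begin{equation}\label{eq:step1}
\limsup_{T\to\infty}\lim_{n\to\infty}\frac{\EE H_{\Lambda_\ell}(\Phi)}{T\ell^d}\le\fint_{Q_r}\big(C|B(t)-B_0|+\delta(t)\big)\,\de t=\delta(0)+O(r).
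\end{equation}

\textbf{Step 2: The deviation of $\Phi$.}
We have $n^{-1}\psi_i(\lfloor nt\rfloor)=h_n(\lfloor n\xi_i\rfloor/n+t)$, with $h_n$ the profile of $\phi_i$. By \eqref{eq:L1} and the continuity of translations, this function of $t$ converges to $\bar u(\xi_i+t)$ in $L^1(Q_r)$, in mean. Writing $v_T(t)\coloneqq T^{-1}\sum_i\bar u(\xi_i+t)$, we obtain
\[
\limsup_{n\to\infty}\frac1{T\ell^{d+1}}\EE\sum_{y\in\Lambda_\ell}\big|\Phi^{T(A-B_0)}(y)\big|\le\frac2r\,\EE\fint_{Q_r}|v_T(t)-v(0)-At|\,\de t.
\]
For each $t$, the law of large numbers gives $\EE|v_T(t)-v(t)|\to0$, and these expectations are uniformly bounded. Since $v$ is smooth and $\nabla v(0)=A$, it follows that
\begin{equation}\label{eq:step2}
\limsup_{T\to\infty}\limsup_{n\to\infty}\frac1{T\ell^{d+1}}\EE\sum_{y\in\Lambda_\ell}\big|\Phi^{T(A-B_0)}(y)\big|=O(r).
\end{equation}

\textbf{Step 3: Conclusion.}
Take expectations in Lemma~\ref{lem:cell}, divide by $T$, and let first $n\to\infty$ and then $T\to\infty$. As $\sigma$ is Lipschitz, the upper limit defining $\sigma^\infty$ may be taken along the integers. By \eqref{eq:step1} and \eqref{eq:step2},
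\[
(1-2\eps)^d\sigma^\infty(A-B_0)\le\delta(0)+O(r)/\eps.
\]
Letting $r\to0$ and then $\eps\to0$ proves \eqref{eq:claim}.

Put $\tau\coloneqq D\bar u-G\cL^d$. By homogeneity, \eqref{eq:claim} says that $\sigma^\infty(\int\chi\,\de\tau)\le\int\chi\,\de\omega$ for all nonnegative $\chi\in C_c^\infty(\R^d)$. Hence $\sigma^\infty(\tau(O))\le\omega(O)$ for every open ball $O$. Besicovitch's differentiation theorem with respect to $|\tau|$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, lower bound]
Fix $\eps>0$. For a closed cube $Q\subset\Omega$ with center $x$ and side $r$, choose a lattice cube $\Lambda_n(Q)\subset nQ$ of size $\lfloor rn\rfloor$, and let $\rho_n^Q$ be the marginal of $\pi_n$ on it. By \eqref{eq:L1},
\[
\limsup_{n\to\infty}\dev(\rho_n^Q,\nabla u(x))\le\frac2{r^{d+1}}\int_Q|u(x')-u(x)-\nabla u(x)(x'-x)|\,\de x'.
\]
For a.e.\ $x$, the right-hand side tends to zero with $r$ \cite[Theorem~3.83]{AFP}. In addition, a.e.\ $x$ is a Lebesgue point of $\sigma(\nabla u)$ at which the singular part $\gamma^s$ has density zero. By \eqref{eq:sigma}, for a.e.\ $x$ and all sufficiently small $r$,
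\[
\liminf_{n\to\infty}|Q|f(\rho_n^Q)\ge\int_Q\sigma(\nabla u)\,\de x'-\eps|Q|,\qquad\gamma^s(Q)\le\eps|Q|.
\]
Vitali's covering theorem gives finitely many disjoint cubes with these properties, whose union $\Omega_\eps$ satisfies $|\Omega\setminus\Omega_\eps|\le\eps$.

The windows contained in the cubes $\Lambda_n(Q)$ contribute at most $\gamma_n(\Omega_\eps)$ to $n^{-d}\pi_n(H_n)$. Since $\Omega_\eps$ is compact, \eqref{eq:energy} shows that the other windows contribute, in the limit, at least $\gamma(\Ob\setminus\Omega_\eps)\ge\gamma^s(\Ob)-\eps|\Omega|$. Lemma~\ref{lem:entropy} now yields
\[
\lim_{n\to\infty}F_n(\pi_n)\ge\int_{\Omega_\eps}\sigma(\nabla u)\,\de x+\gamma^s(\Ob)-2\eps|\Omega|-\frac{aM}{c_U}-\eps\kappa(a).
\]
By Proposition~\ref{prop:defect}, $\gamma^s=\omega^s\ge\sigma^\infty(D^s\bar u)$. Letting $\eps\to0$ and then $a\to0$, we obtain $\lim_nF_n(\pi_n)\ge J(u)$.
\end{proof}

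\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:gamma} gives (ii), with $\sigma$ defined by \eqref{eq:sigma}. In particular, $J$ is lower semicontinuous in $L^1$. Take $\Omega=(0,1)^d$ and $u_0(x)=Ax$, and extend $\varphi\in C_c^\infty(\Omega;\R^m)$ periodically. Lower semicontinuity along $Ax+\varphi(kx)/k$ gives $\sigma(A)\le\int_\Omega\sigma(A+\nabla\varphi)\,\de x$, so $\sigma$ is quasiconvex. Together with Lemma~\ref{lem:area}, this shows that $\min J=\sigma(A)$. Hence \eqref{eq:sigma} agrees with the limit in (i).

Finally, summing increments along the coordinate lines of $\Omega_n$ gives $H_n\ge c|A|n^d-o(n^d)$ for every configuration. By \eqref{eq:expmoment}, $\sigma(A)\ge c|A|/2-C$. The remaining assertions are in Lemma~\ref{lem:sigma}.
\end{proof}

\section{Large deviations for the local statistics}\label{sec:joint}

In this section $m=1$, so that $\sigma$ is convex. The \emph{specific free energy} of $\mu\in\cP$ is
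\[
\SFE(\mu)\coloneqq\lim_{\ell\to\infty}f(\mu_{\Lambda_\ell})=\mu(U)+\lim_{\ell\to\infty}\ell^{-d}\Ent(\mu_{\Lambda_\ell})\in(-\infty,+\infty].
\]
To see that the limit exists, fill $\Lambda_{\ell'}$ with translates of $\Lambda_\ell$. Lemma~\ref{lem:entropy} gives
\[
\liminf_{\ell'\to\infty}(\ell')^{-d}\Ent(\mu_{\Lambda_{\ell'}})\ge\ell^{-d}\Ent(\mu_{\Lambda_\ell})-Ca\mu(U)-\ell^{-d}\kappa(a),
\]
and it suffices to take the upper limit in $\ell$ and let $a\to0$. By \eqref{eq:affine}, $\SFE$ is affine.

Let $\cY$ be the space of measures $\bmu=\de x\otimes\mu_x$ on $\Ob\times\cX$ whose first marginal is the Lebesgue measure. We give it the weak topology. This is generated by the test functions $\varphi\otimes g$, where $\varphi\in C(\Ob)$ and $g\in C_b(\cX)$ depends on finitely many sites. As in \cite{Sh}, the local statistics of a configuration are recorded by
\[
\cR_n\coloneqq\de x\otimes\delta_{\theta_{\lfloor nx\rfloor}\phi}\in\cY.
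\]
Write $\bar\mu\coloneqq\fint_\Omega\mu_x\,\de x$. If $u\in BV(\Omega)$, $\mu_x\in\cP$ for a.e.\ $x$, and $\bar\mu(U)<\infty$, we set $G(x)\coloneqq S(\mu_x)$ and
\begin{equation}\label{eq:cJ}
\cJ(u,\bmu)\coloneqq|\Omega|\SFE(\bar\mu)+\sigma^\infty(D\bar u-G\cL^d)(\Ob).
\end{equation}
In all other cases, $\cJ(u,\bmu)\coloneqq+\infty$.

\begin{theorem}\label{thm:joint}
Let $m=1$, and assume \eqref{U1} and \eqref{U2}. Then $\min\cJ=\min J$, and the laws of $(h_n,\cR_n)$ under $\PP_n$ satisfy the LDP in $L^1(\Omega)\times\cY$ with speed $n^d$ and good rate function $\cJ-\min J$.
\end{theorem}

We again use Lemma~\ref{lem:gamma}. Its compactness assumption holds because, on $\{H_n\le Mn^d\}$, each increment has bounded first moment under $\cR_n$. We prove the lower bound first, since the upper bound requires two more lemmas.

\begin{proof}[Proof of Theorem~\ref{thm:joint}, lower bound]
Let $\pi_n$ be as in Lemma~\ref{lem:gamma}(b), with $z=(u,\bmu)$, and suppose that $F_n(\pi_n)$ has a finite limit. For a.e.\ $x\in\Omega$, the measures $\mu_x$ constructed in Section~\ref{sec:lower} are those of $\bmu$. Thus \eqref{eq:cJ} applies, and \eqref{eq:energy} and Proposition~\ref{prop:defect} give
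\begin{equation}\label{eq:jointenergy}
\lim_{n\to\infty}n^{-d}\pi_n(H_n)\ge|\Omega|\bar\mu(U)+\sigma^\infty(D\bar u-G\cL^d)(\Ob).
\end{equation}
Fix $\ell$, and let $\rho_n$ be the average of the marginals of $\pi_n$ on all cubes $y+\Lambda_\ell\subset\Omega_n$. Then $\rho_n\to\bar\mu_{\Lambda_\ell}$ weakly, with bounded first moments. Apply Lemma~\ref{lem:entropy} to the cubes with $y$ in a given class modulo $\ell\Z^d$, average over the classes, and use the convexity of $\Ent$. By lower semicontinuity,
\[
\liminf_{n\to\infty}n^{-d}\Ent(\pi_n)\ge|\Omega|\ell^{-d}\big(\Ent(\bar\mu_{\Lambda_\ell})-\kappa(a)\big)-\frac{aM}{c_U}.
\]
We let $\ell\to\infty$ and $a\to0$, and add \eqref{eq:jointenergy}.
\end{proof}

\begin{lemma}\label{lem:ergodic}
Let $\mu\in\cP$ and $\eps>0$. Then $\mu$ is a finite convex combination $\sum_jp_j\mu^j$, with $p_j>0$ and $\mu^j\in\cP$, such that
\[
\sum_jp_j\limsup_{\ell\to\infty}\mis\big(\mu^j_{\Lambda_\ell},S(\mu^j)\big)\le C\eps.
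\]
\end{lemma}

\begin{proof}
By the ergodic theorem, $(\phi(ke_i)-\phi(0))/k$ converges in $L^1(\mu)$ to some $s_i$. The vector $s=(s_i)_i$ is invariant under every $\theta_y$, because this shift changes the quotient by $O(1/k)$ in $L^1(\mu)$. Joining two sites by $d$ coordinate segments, we obtain
\[
\max_{y,y'\in\Lambda_\ell}\mu\big(|\phi(y)-\phi(y')-s\cdot(y-y')|\big)=o(\ell).
\]
Take a finite Borel partition of $\R^d$, and let $\mu^j$ be $\mu$ conditioned on $s$ lying in the $j$-th part, omitting null events. Then $\mu^j\in\cP$ and $A_j\coloneqq S(\mu^j)=\mu^j(s)$. Since $s$ is integrable, the partition can be chosen so that $\sum_jp_j\mu^j(|s-A_j|)\le\eps$. Finally, $\mu^j(|\phi^{A_j}(y)|)\le\sqrt d\,\ell\,\mu^j(|s-A_j|)+o(\ell)$, uniformly in $y\in\Lambda_\ell$. Summing over $\partial\Lambda_\ell$ proves the claim.
\end{proof}

The following classical construction is the only point at which $m=1$ is essential.

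\begin{lemma}[lamination]\label{lem:laminate}
Let $Q\subset\R^d$ be bounded and open, let $A=\sum_jq_jA_j$ be a finite convex combination in $\R^d$ with positive weights, and let $\eps'>0$. There are a Lipschitz function $w$ with compact support in $Q$ and disjoint open sets $D_j\subset Q$, covering $Q$ up to a null set, such that
\[
\|w\|_\infty+\sum_j\big||D_j|-q_j|Q|\big|+\sum_j\int_{D_j}|A+\nabla w-A_j|\,\de x\le\eps'.
\]
\end{lemma}

\begin{proof}
For two slopes, take a periodic function $w_1$ with gradient $A_1-A$ and $A_2-A$ on alternating slabs orthogonal to $A_1-A_2$, of relative widths $q_1$ and $q_2$. Let $w(x)\coloneqq\varphi(x)w_1(kx)/k$, where $\varphi\in C_c^\infty(Q;[0,1])$ equals one on all but a small measure of $Q$, and $k$ is large. Let $D_1$ and $D_2$ be the parts of $Q$ in the two families of rescaled open slabs. The general case follows by induction, separating one slope from the weighted mean of the others.
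\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:joint}, upper bound]
Let $\cJ(u,\bmu)<\infty$. By Lemma~\ref{lem:area} and the lower semicontinuity of $F^+$, we may assume that $u\in u_0+C_c^\infty(\Omega)$. Fix a neighborhood $O$ of $(u,\bmu)$. We may suppose that it is defined by an $L^1$ ball and finitely many test functions $\varphi\otimes g$, with $|\varphi|,|g|\le1$ and $g$ depending only on the sites in $[-r,r]^d$. Let $0<\eps<1$. Below, the constants in $O(\eps)$ depend only on the model and on $|\Omega|$.

\textbf{Step 1: Choice of the slopes.}
Let the \emph{cells} $Q$ be the nonempty intersections of $\Omega$ with the open cubes of a grid. Denote by $\mu^Q$, $A_Q$, and $G_Q=S(\mu^Q)$ the means of $\mu_x$, $\nabla u$, and $G$ over $Q$. Choose the grid so fine that each $\varphi$ oscillates by at most $\eps$ on each cell, and that
\[
\sum_Q\int_Q\big(|\nabla u-A_Q|+|G-G_Q|\big)\,\de x\le\eps.
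\]
Since $\SFE$ is affine, $\sum_Q|Q|\SFE(\mu^Q)=|\Omega|\SFE(\bar\mu)$. Set $A_{Q,0}\coloneqq G_Q+T(A_Q-G_Q)$. For $T\ge1/\eps$ large enough,
\begin{equation}\label{eq:T}
\sum_Q|Q|\Big(\Big(1-\frac1T\Big)\SFE(\mu^Q)+\frac1T\sigma(A_{Q,0})\Big)\le\cJ(u,\bmu)+O(\eps).
\end{equation}
Decompose $\mu^Q=\sum_{j\ge1}p_{Q,j}\mu^{Q,j}$ by Lemma~\ref{lem:ergodic}, and put $A_{Q,j}\coloneqq S(\mu^{Q,j})$. Then $A_Q$ is the convex combination of the $A_{Q,j}$, $j\ge0$, with weights $q_{Q,0}=1/T$ and $q_{Q,j}=(1-1/T)p_{Q,j}$. Lemma~\ref{lem:laminate} provides $w_Q$ and $D_{Q,j}$, with a tolerance $\eps'\le\eps$ to be chosen.

\textbf{Step 2: The free energy.}
Apply Lemma~\ref{lem:glue} to $u+\sum_Qw_Q$, the sets $D_{Q,j}$, and the slopes $A_{Q,j}$. For $j\ge1$ use the blocks $\mu^{Q,j}_{\Lambda_\ell}$, and for $j=0$ use the blocks of Lemma~\ref{lem:sigma}. As their sizes tend to infinity, the free energies of these blocks have upper limits at most $\SFE(\mu^{Q,j})$ and $\sigma(A_{Q,0})$, respectively. These numbers are finite and independent of $\eps'$, as are the upper limits of the mismatches. Choose first $\eps'$ small and then the blocks large. By \eqref{eq:T}, Lemma~\ref{lem:ergodic}, and the affinity of $\SFE$, the resulting laws satisfy
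\[
\limsup_{n\to\infty}F_n(\pi_n)\le\cJ(u,\bmu)+O(\eps).
\]

\textbf{Step 3: The local statistics.}
If $y+[-r,r]^d$ lies in a tile of $D_{Q,j}$ with $j\ge1$, then $\pi_n(g\circ\theta_y)=\mu^{Q,j}(g)$. Provided that $\eps'$ is small and the blocks and $n$ are large, the other sites form a proportion $O(\eps)$ of $\Omega_n$. Therefore
\[
\limsup_{n\to\infty}\big|\pi_n\big(\cR_n(\varphi\otimes g)\big)-\bmu(\varphi\otimes g)\big|=O(\eps).
\]
Under $\pi_n$, the variables $g\circ\theta_y$ have a range of dependence that does not grow with $n$, so the variance of $\cR_n(\varphi\otimes g)$ tends to zero. Also, $h_n\to u+\sum_Qw_Q$ in probability, and $|\sum_Qw_Q|\le\eps$. Thus $\pi_n((h_n,\cR_n)\in O)\to1$ for all small $\eps$, and $F^+(u,\bmu)\le\cJ(u,\bmu)$.

The theorem now follows from Lemma~\ref{lem:gamma}, which also identifies $\min\cJ$ with $-\lim_nn^{-d}\log Z_n=\min J$.
\end{proof}

\begin{remark}
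The lower bound holds for every $m$. We do not claim that it is sharp for $m\ge2$, where slopes cannot be mixed freely; the joint rate function is left undetermined in that case.
\end{remark}

\section{Further properties and examples}\label{sec:further}

Let $m=1$. We consider surfaces with $u_0=0$, conditioned on their volume:
\[
\PP_n^v\coloneqq\PP_n\Big(\,\cdot\Bigm|\int_\Omega h_n\,\de x\ge v\Big),\qquad M(v)\coloneqq\min\Big\{J(u):\int_\Omega u\,\de x\ge v\Big\}.
\]
Since $J(u+\eps)\to J(u)$ as $\eps\to0$, the infimum is the same under the strict constraint $\int_\Omega u\,\de x>v$. By Theorem~\ref{thm:main}, the $\PP_n^v$-probability that $h_n$ lies outside a given $L^1$ neighborhood of the set of minimizers therefore decays exponentially in $n^d$.

Let $p(x)\coloneqq\sup_A(-x\cdot A-\sigma(A))$, and let $\cK$ be the interior of $\{p<\infty\}$. By the growth of $\sigma$, the set $\cK$ is a bounded convex neighborhood of the origin. Moreover, $\sigma^\infty(A)=\sup_{x\in\cK}(-x\cdot A)$ by \cite[Theorem~13.3]{Ro}. The subgraph of $-p$ is the \emph{Wulff crystal} of the model. Its caps are limit shapes.

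\begin{theorem}[Wulff construction]\label{thm:wulff}
Let $t>\inf p$, and set $\Omega\coloneqq\{x\in\cK:p(x)<t\}$, $w\coloneqq t-p$ on $\Omega$, and $v\coloneqq\int_\Omega w\,\de x$. Then, for every $\eps>0$,
\[
\limsup_{n\to\infty}n^{-d}\log\PP_n^v\big(\|h_n-w\|_{L^1(\Omega)}\ge\eps\big)<0.
\]
\end{theorem}

\begin{proof}
The set $\Omega$ is nonempty, open, bounded, and convex. The function $w$ is concave and bounded, hence it belongs to $W^{1,1}(\Omega)$. It suffices to show that $w$ is the only minimizer for $M(v)$. For $u\in BV(\Omega)$, we have $\int x\cdot\de D\bar u=-d\int_\Omega u\,\de x$. With $\vartheta\coloneqq\de D^s\bar u/\de|D^s\bar u|$, this gives
\begin{equation}\label{eq:calibration}
\begin{split}
J(u)-d\int_\Omega u\,\de x+\int_\Omega p\,\de x={}&\int_\Omega\big(\sigma(\nabla u)+p(x)+x\cdot\nabla u\big)\,\de x\\
&+\int_{\Ob}\big(\sigma^\infty(\vartheta)+x\cdot\vartheta\big)\,\de|D^s\bar u|.
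\end{split}
\end{equation}
Both integrands are nonnegative. Where $p$ is differentiable, the first vanishes exactly when $\nabla u=-\nabla p$. The second is strictly positive for $x\in\Omega$, since $\Omega\subset\cK$.

For $u=w$, the first integral vanishes, and $D^s\bar w=-w\nu_\Omega\cH^{d-1}$ on $\partial\Omega$. On $\partial\Omega\cap\cK$ the trace of $w$ is zero. At $\cH^{d-1}$-a.e.\ $x\in\partial\Omega\cap\partial\cK$, the supporting hyperplane of $\Omega$ is unique and hence also supports $\cK$. There, $x\cdot\nu_\Omega=\sigma^\infty(-\nu_\Omega)$, so the second integral vanishes too. By \eqref{eq:calibration}, $w$ is a minimizer. Any other minimizer $u$ satisfies $\int_\Omega u\,\de x=v$, $\nabla u=\nabla w$ a.e., and $D^su=0$ in $\Omega$, so that $u=w$.
\end{proof}

For the rest of the section we consider the SOS model, with integer or real heights and any $\beta>0$. We write $|A|_1\coloneqq\sum_i|A_i|$.

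\begin{proposition}\label{prop:SOS}
For $0<a\le\beta$ and $1\le j\le d$,
\[
\beta|A|_1-a|A_j|-\kappa(a)\le\sigma(A)\le\beta|A|_1+C.
\]
In particular, $\sigma^\infty=\beta|\cdot|_1$ and $\cK=(-\beta,\beta)^d$. If $d\ge2$, then
\begin{equation}\label{eq:finiteentropy}
\sigma(A)\ge\beta|A_i|-\kappa(\beta)\qquad\text{for all }A\text{ and }i.
\end{equation}
\end{proposition}

\begin{proof}
We use Theorem~\ref{thm:main}(i). The upper bound follows by restricting to $\phi(y)\in E_{A\cdot y}$. On each of the $(n-1)^{d-1}$ lines of $\Omega_n$ in direction $i$, the absolute increments add up to at least $n|A_i|-1$. Let $V_j$ be their sum over all lines in direction $j$. Then
\[
H_n\ge aV_j+(\beta|A|_1-a|A_j|)n^d-o(n^d),
\]
and integration along these lines gives $\int e^{-aV_j}\,\de\lambda^{\Omega_n}\le e^{\kappa(a)n^d}$. This proves the lower bound. Letting $a\to0$ identifies $\sigma^\infty$. For \eqref{eq:finiteentropy}, take $a=\beta$ and $j\ne i$.
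\end{proof}

\begin{remark}
For the SOS model, the last term in \eqref{eq:cJ} is thus
\[
\beta\sum_{i=1}^d|D_i\bar u-G_i\cL^d|(\Ob).
\]
Proposition~\ref{prop:SOS} also gives $p(x)\le\kappa(\beta-\min_j|x_j|)$ on $\cK$. For $d\ge2$, the function $p$ is therefore bounded near the center of each face of $\cK$, and the Wulff crystal has vertical facets at every temperature. If $t>\kappa(\beta)$, the limit shape in Theorem~\ref{thm:wulff} has positive trace near these points.
\end{remark}

Such cliffs do not depend on a special choice of the domain: they also occur in a box.

\begin{theorem}[macroscopic cliffs]\label{thm:cliff}
Consider the SOS model with $d\ge2$, $\Omega=(-1,1)^d$, and $u_0=0$. Let
\[
v>v_0\coloneqq\frac{2^{d+1}d}\beta\big(\sigma(0)+\kappa(\beta)\big).
\]
Then every weak limit point of the laws of $h_n$ under $\PP_n^v$ is concentrated on functions $u\in BV(\Omega)$ whose trace satisfies
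\[
\int_{\partial\Omega}u\,\de\cH^{d-1}\ge v-v_0>0.
\]
For integer heights, $v_0\le2^{d+1}d\beta^{-1}\log\coth(\beta/2)$.
\end{theorem}

\begin{proof}
It suffices to consider a minimizer $u$ for $M(v)$. Increasing $v$ if necessary, we may assume that $\int_\Omega u\,\de x=v$. Put $b\coloneqq\int_{\partial\Omega}u\,\de\cH^{d-1}$ and $k\coloneqq2^d(\sigma(0)+\kappa(\beta))\ge0$.

The function $M$ is finite and convex, and $M(0)\le2^d\sigma(0)$. By \eqref{eq:finiteentropy} and $|D_1\bar u|(\Ob)\ge\int_\Omega|u|\,\de x$, we have $M(v)\ge\beta v-2^d\kappa(\beta)$. Let $q$ be a subgradient of $M$ at $v$. Then
\begin{equation}\label{eq:q}
M(v)\le2^d\sigma(0)+qv,\qquad\text{and hence}\qquad q\ge\beta-k/v\ge\beta/2.
\end{equation}

For $s>1$, let $u_s(x)\coloneqq s\bar u(x/s)$, so that $\sigma(Du_s)(s\Ob)=s^dM(v)$. We use $u_s|_\Omega$ as a competitor. The $2d$ slabs
\[
S_i^\pm\coloneqq\{x:1\le\pm x_i\le s,\ |x_j|<1\text{ for }j\ne i\}
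\]
are disjoint subsets of $s\Ob\setminus\Omega$. Since $u_s=0$ outside $s\Ob$, the variation $|D_iu_s|(S_i^\pm)$ is at least the $L^1$ norm of the trace of $u_s|_\Omega$ on the adjacent face of $\Omega$. By \eqref{eq:finiteentropy},
\[
\sigma(Du_s)(s\Ob\setminus\Omega)\ge\beta\int_{\partial\Omega}\big|u_s|_\Omega\big|\,\de\cH^{d-1}-2^d(s^d-1)\kappa(\beta).
\]
The first term on the right is the boundary term of $J(u_s|_\Omega)$. Therefore
\[
J(u_s|_\Omega)\le s^dM(v)+2^d(s^d-1)\kappa(\beta).
\]
By the trace theorem, as $s\downarrow1$,
\[
\int_\Omega u_s\,\de x=s^{d+1}\int_{\Omega/s}u\,\de x=v+(s-1)\big((d+1)v-b\big)+o(s-1).
\]
Insert these two relations into $J(u_s|_\Omega)\ge M(v)+q(\int_\Omega u_s\,\de x-v)$, divide by $s-1$, and let $s\downarrow1$. With \eqref{eq:q}, we find
\[
q\big((d+1)v-b\big)\le d\big(M(v)+2^d\kappa(\beta)\big)\le dqv+dk.
\]
Hence $v-b\le dk/q\le2dk/\beta=v_0$.

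For integer heights, $\kappa(\beta)=\log\coth(\beta/2)$, and $\sigma(0)\le0$ because the flat configuration has zero energy.
\end{proof}

\end{document}
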